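\documentclass[12pt,oneside]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{repexist}{Theorem \ref{thm:exist}}
\newtheorem*{repunique}{Theorem \ref{thm:unique}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\alpha}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Bridge trisections from tilings of the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meier and Zupan proved that a knotted surface in the four-sphere can always be bridge trisected, uniquely up to stabilization and destabilization. We give a direct proof of both statements. Project the surface to a plane and choose a suitably fine three-colored tiling of that plane. One explicit diffeomorphism of $\R^4$ then carries the surface into bridge position. Refining the tiling stabilizes the bridge trisection, and uniqueness is obtained from common refinements. The argument uses no banded links, no Yoshikawa moves, and no stable equivalence theorem for classical bridge splittings.
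\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Ever since Schubert \cite{schubert}, one way to study a link in $S^3$ has been to cut it into two trivial tangles. Every link has such a bridge splitting, and any two splittings of a link are related by perturbation \cite{hayashi,zupan}. Building on the trisections of Gay and Kirby \cite{GK}, Meier and Zupan \cite{MZ} found the corresponding decomposition in dimension four and established both of these properties for it. The purpose of this article is to give a more elementary proof of their result.

By a \emph{knotted surface} we mean a smooth closed surface in $S^4$, with no assumption of connectedness or orientability. Fix the genus zero trisection $S^4=X_1\cup X_2\cup X_3$, with 3--balls $B_{ij}=X_i\cap X_j$ and central 2--sphere $\Sigma$. A union of disjoint, properly embedded arcs in a 3--ball, or disks in a 4--ball, is \emph{trivial} if it is boundary parallel.

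\begin{definition}
A knotted surface $\K$ is in \emph{bridge position} if
\begin{enumerate}
\item $\K$ is transverse to $\Sigma$ and to each $B_{ij}$,
\item each $\D_i=\K\cap X_i$ is a trivial system of disks, and
\item each $\A_{ij}=\K\cap B_{ij}$ is a trivial tangle.
\end{enumerate}
A \emph{bridge trisection} of a knotted surface is the decomposition obtained by isotoping it into bridge position. Two bridge trisections are \emph{equivalent} if the corresponding surfaces are isotopic through surfaces in bridge position.
\end{definition}

The main result of \cite{MZ} has two parts, Theorems 1.3 and 1.6 of that paper. The stabilization in the second part is the original one, which we recall in Subsection \ref{subsec:stab}.

\begin{theorem}[Meier--Zupan]\label{thm:exist}
Every knotted surface in $S^4$ can be isotoped into bridge position.
\end{theorem}

\begin{theorem}[Meier--Zupan]\label{thm:unique}
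Up to equivalence, any two bridge trisections of a knotted surface are connected by finitely many stabilizations and destabilizations.
\end{theorem}

The proofs in \cite{MZ} pass through banded links. For existence, the surface is put into a normal form described by a banded link, which is then put into a special bridge position. For uniqueness, two such descriptions are connected using the theorem of Swenton \cite{swenton} and Kearton--Kurlin \cite{KK} that Yoshikawa's moves suffice. The cup, cap, band slide and band swim are each realized by stabilizations and destabilizations, and isotopies of the banded link are handled by a version for tangles of the stable equivalence theorem in \cite{zupan}. The extensions to other 4--manifolds by Meier and Zupan \cite{MZ2} and by Hughes, Kim and Miller \cite{HKM} follow the same route. Recently, Courte, Moussard, Ren and Zhou \cite{CMRZ} found a different proof of existence, valid in all dimensions. It establishes a relative statement by induction on the dimension and on a complexity of handle decompositions, and it does not give uniqueness.

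Our proof is special to $S^4$ and rests on a single formula. Write $\R^4=\R^2\times\R^2$, so that the trisection is pulled back from three sectors in the first factor. A tiling of the plane in three colors is the pullback of these sectors by a map $\varphi\colon\R^2\to\R^2$, and we set
\[ H(z,w)=(\varphi(z)+\eps w,\ z). \]
For any $\varphi$ and any $\eps>0$, this is a diffeomorphism of $\R^4$. When $\eps$ is small, $H$ gathers the parts of $\K$ lying over the tiles of color $i$ and places them side by side in $X_i$. A generic surface has no knotting over a small tile, and Theorem \ref{thm:exist} follows. For Theorem \ref{thm:unique}, we show that refining the tiling stabilizes $H(\K)$. A tiling that works for one surface works for all nearby surfaces, so by passing to common refinements we can follow any isotopy without listing the moves that occur along it.

The existence proof quotes only general position. The uniqueness proof also quotes two classical facts about unlinks, Theorems \ref{thm:otal} and \ref{thm:liv}, which are already needed in \cite{MZ} to set up the definition of stabilization.

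\begin{remark}
Several ingredients are borrowed. Describing trisections by maps to the plane is the point of view of \cite{GK,gay}. Three-colorings of triangulations are used to trisect 4--manifolds in \cite{BHRT}, and the colored cell structure that a bridge trisection induces on the surface is studied in \cite{MTZ}. One may regard $H(\K)$ as a satellite of the graph of $\varphi$; for bridge trisections of satellites whose pattern is already trisected, see \cite{ACCP}. Proving stable equivalence by common subdivision goes back to Reidemeister and Singer, and the subdivision in Lemma \ref{lem:overlay} is the trapezoidal decomposition of computational geometry.
\end{remark}

\subsection*{Organization}\

Section \ref{sec:prelim} sets up coordinates and recalls stabilization. In Section \ref{sec:exist}, we study the map $H$ and prove Theorem \ref{thm:exist}. In Section \ref{sec:stab}, we show that recoloring part of a tile amounts to stabilizing, and in Section \ref{sec:unique}, we prove Theorem \ref{thm:unique}.

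\section{Preliminaries}\label{sec:prelim}

Write $S^4=(\R^2\times\R^2)\cup\{\infty\}$ and $\pi(z,w)=z$. Let $Y\subset\R^2$ consist of three rays from the origin at equal angles, bounding closed sectors $S_1,S_2,S_3$. Then $X_i=\pi^{-1}(S_i)\cup\{\infty\}$. By general position, all our surfaces and their isotopies miss $\infty$, and we omit this point from the notation.

An isotopy of a surface is \emph{regular} if the surface stays transverse to $\Sigma$ and the $B_{ij}$. Such an isotopy extends to an ambient isotopy preserving each $X_i$. Hence it preserves bridge position, and on bridge trisections regular isotopy is the same as equivalence.

Given an ordering $(i,j,k)$ of $\{1,2,3\}$, we use linear coordinates $(s,t)$ on $\R^2$ in which
\[ S_i=\{s\geq 0,\ t\geq 0\},\qquad S_k=\{t\leq\min(s,0)\}. \]
We also regard $s$ and $t$ as functions on $\R^4$ by way of $\pi$, and we call $t$ the \emph{height}. Thus $B_{ki}$ is the half-space $\{s\geq0,\ t=0\}$, and
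\[ X_i=B_{ki}\times[0,\infty),\qquad B_{ij}=\Sigma\times[0,\infty). \]
Let $\rho\colon\R^4\to\{t=0\}$ be the projection that forgets the height.

\subsection{Graphical disk systems}\

Let $\D\subset X_i$ be a union of disjoint, properly embedded disks that meets each of $B_{ij}$ and $B_{ki}$ in a union of arcs. We call these the \emph{tangles} of $\D$. We say that $\D$ is \emph{graphical} if $\rho$ embeds it into a union $E$ of disjoint, compact, properly embedded disks in $B_{ki}$.

\begin{lemma}\label{lem:trivial}
A graphical disk system is trivial, and so are its two tangles.
\end{lemma}

\begin{proof}
The system $\D$ is the graph of its height over $\rho(\D)$. The region under this graph consists of disjoint 3--balls, which show that $\D$ is boundary parallel. They meet $B_{ij}$ in disjoint bridge disks for $\D\cap B_{ij}$. The arcs of $\D\cap B_{ki}$ lie in $E$, and they can be pushed across $E$ to $\Sigma$, outermost first.
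\end{proof}

There is a converse, which will not be used until Section \ref{sec:stab}. It depends on the following two results. The first combines Otal's theorem for the unknot with the reducibility of bridge spheres for split links.

\begin{theorem}[\cite{otal,BS}]\label{thm:otal}
A bridge splitting of an unlink in $S^3$ is determined up to isotopy by the numbers of bridges in its components.
\end{theorem}

\begin{theorem}[\cite{livingston,kamada}]\label{thm:liv}
Two trivial disk systems in a 4--ball that have the same boundary are isotopic rel boundary.
\end{theorem}

\begin{proposition}\label{prop:model}
Suppose that $\D\subset X_i$ and its two tangles are trivial. Then a compactly supported isotopy of $\R^4$ preserving the trisection makes $\D$ graphical, with $\rho(\D)$ contained in the half-plane $E_0=\{s\geq 0,\ t=0\}\times(\R\times 0)$.
\end{proposition}

\begin{proof}
For each component of the unlink $\pd\D$, with $n$ bridges say, draw a $2n$--gon in $E_0$ that meets $\pd E_0$ in every second side. Make these polygons disjoint. Over each one, take the graph of a function that vanishes to first order on the other $n$ sides and is positive elsewhere. This gives a graphical system, since any compact part of $E_0$ lies in a compact, properly embedded disk. By Lemma \ref{lem:trivial} and Theorem \ref{thm:otal}, we can carry $\pd\D$ to its boundary while preserving the trisection. Now apply Theorem \ref{thm:liv}. The track of $\D$ generically misses $\infty$, so the isotopy can be cut off there.
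\end{proof}

\subsection{Stabilization}\label{subsec:stab}\

We recall the definition from \cite[Section 6.1]{MZ}. Suppose that $\K$ is in bridge position and that, after a regular isotopy, $\D_i$ lies in the 3--ball
\[ Z_i=S_i\times(\R\times 0)=E_0\times[0,\infty). \]
Let $\Delta\subset Z_i$ be a triangle with one side in each of $\D_i$, $B_{ij}$ and $B_{ki}$, and otherwise disjoint from $\D_i\cup\pd Z_i$. An \emph{elementary stabilization} pushes $\K$ across $\Delta$, slightly past the corner $\Delta\cap\Sigma$. This cuts one disk of $\D_i$ in two and adds two points to $\K\cap\Sigma$. The inverse operation is a \emph{destabilization}.

\subsection{Colorings and tilings}\

Let $F$ be a compact surface, and let $f\colon F\to\R^2$ be transverse to $Y$, that is, to the origin and to each ray. We require the same of $f|_{\pd F}$. The decomposition of $F$ into the sets $f^{-1}(S_i)$ is the \emph{coloring} induced by $f$. The components of $f^{-1}(S_i)$ are its \emph{tiles of color $i$}, and those of $f^{-1}(S_i\cap S_j)$ are its \emph{$ij$--edges}. A coloring is a \emph{tiling} if all tiles are disks and all edges are arcs. For example, $\pi$ induces a tiling of any surface in bridge position.

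The maps inducing a given coloring form a convex set. Indeed, the sectors and rays are convex, and two such maps have positively proportional derivatives at each vertex and across each edge. Such maps can therefore be constructed locally and glued by a partition of unity, also in families. We use this in two ways.
\begin{itemize}
\item[(C1)] Every decomposition of $F$ that is locally modeled on the three sectors is a coloring. An isotopy of colorings is induced by a path of maps, whose endpoints may be prescribed.
\item[(C2)] The same holds if $s\circ f$ is held fixed and only $t\circ f$ is allowed to change, within a given open set. The coloring is then specified by the region of color $k$, whose frontier must cross the curve $\{s\circ f=0\}$ transversely, at its corners. The remainder has color $i$ or $j$ according to the sign of $s\circ f$.
\end{itemize}
When we draw a coloring, it is understood that the edges are bent near each vertex to make all three angles less than $180^\circ$.

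\section{Existence of bridge trisections}\label{sec:exist}

Let $\Omega\subset\R^2$ be a large triangle, with one corner on each ray of $Y$, whose interior contains $\pi(\K)$. For $\sigma\subset\R^2$, write $\K_\sigma=\K\cap\pi^{-1}(\sigma)$. In this section, we cut $\Omega$ into cells over which $\K$ is simple, and then we apply the map $H$.

\subsection{Grids}\

We say that $\K$ is \emph{flat} over a compact set $\sigma$ if there are nonzero linear functions $x$ on $\R^2$ and $u$ on $\R^4$ such that $(x\circ\pi,u)$ embeds a neighborhood of $\K_\sigma$ in $\K$ into the plane. This condition passes to subsets of $\sigma$, and it survives small changes of $\K$, $\sigma$ and $x$. A segment in $\sigma$ on which $x$ is constant will be called a \emph{level segment}. It is transverse to $\pi|_\K$, and no circle of $\K$ lies over it, because a circle does not embed in a line.

\begin{definition}
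A \emph{grid} for $\K$ is a cell decomposition of $\Omega$ into polygonal disks whose vertices are regular values of $\pi|_\K$ and whose edges are straight and transverse to $\pi|_\K$. A closed edge or face $\sigma$ is \emph{good} if $\K$ is flat over $\sigma$ and every component of $\K_\sigma$ is an arc or a disk, respectively.
\end{definition}

By Sard's theorem, the regular values are open and dense both in the plane and in any transverse segment. Call $\K$ \emph{tame} if $\pi|_\K$ has finite fibers and its differential is nowhere zero.

\begin{lemma}\label{lem:tame}
Any surface can be made tame by a small perturbation, and any isotopy can be perturbed to an isotopy through tame surfaces.
\end{lemma}

\begin{proof}
Among jets of maps from a surface to the plane, those of rank zero have codimension four. At any other point a map has the form $(p,q)\mapsto(p,g(p,q))$ in suitable coordinates, and the vanishing of the first four $q$--derivatives of $g$ is again a condition of codimension four. Since $\K\times[0,1]$ has dimension three, Thom's transversality theorem \cite{GG} allows us to avoid both conditions. Every point is then isolated in its fiber, so the fibers are finite.
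\end{proof}

\begin{lemma}\label{lem:grid}
If $\K$ is tame, then any subcomplex of a grid for $\K$ can be subdivided so that all of its edges and faces are good.
\end{lemma}

\begin{proof}
Consider the finitely many points of $\K$ over a given point of $\Omega$. For generic $x$, none of them is a critical point of $x\circ\pi|_\K$. For generic $u$, the map $(x\circ\pi,u)$ is then a local diffeomorphism at each of them and separates them. So $\K$ is flat over a neighborhood of every point, and hence over every cell of a fine, generic triangulation of the subcomplex. Since the fibers are finite, a circle lying over an edge covers an interval, and we cut it into arcs by adding a vertex there.

For each triangle $\sigma$, use $(x\circ\pi,u)$ to regard $\K_\sigma$ as a compact region of the plane. Cut $\sigma$ along generic level segments, enough that every boundary circle of $\K_\sigma$ crosses one of the corresponding parallel lines. If a resulting piece of $\K_\sigma$ had an inner boundary circle, that circle would lie strictly inside one of the strips cut out by the lines. It would then be a boundary circle of $\K_\sigma$ missing all the lines. Hence every piece is a disk.
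\end{proof}

\subsection{The surface associated to a tiling}\

Let $\tau$ be a tiling of $\Omega$, induced by a map $\varphi$ that we extend to all of $\R^2$. We say that $\tau$ \emph{fits} $\K$ if $\varphi\circ\pi|_\K$ is transverse to $Y$ and induces a tiling of $\K$. In this case, define
\[ \K^\tau=H(\K),\qquad\text{where}\quad H(z,w)=(\varphi(z)+\eps w,\ z) \]
and $\eps>0$ is small. The map $H$ is a rescaling of $w$, followed by the shear $(z,w)\mapsto(z,w+\varphi(z))$ and the rotation $(z,w)\mapsto(w,z)$. Therefore $\K^\tau$ is isotopic to $\K$.

As $\eps\to0$, the map $\pi\circ H|_\K$ converges smoothly to $\varphi\circ\pi|_\K$. So for small $\eps$, the surface $\K^\tau$ is transverse to the trisection, which cuts it in a slightly perturbed copy of the tiling pulled back from $\tau$. In a compact family, one $\eps$ serves throughout. Together with (C1), this shows the following.
\begin{itemize}
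\item[($*$)] Up to regular isotopy, $\K^\tau$ is independent of $\varphi$ and $\eps$, and it is unchanged when $\K$ and $\tau$ are moved by isotopies during which $\tau$ continues to fit $\K$.
\end{itemize}
In particular, we are free to move $\K$ within the fibers of $\pi$. Note also that $H$ carries the part of $\K$ over a set $U$ into $\R^2\times U$. Thus the disks of $\K^\tau\cap X_i$ that come from different tiles lie over disjoint regions of the second factor.

\begin{lemma}\label{lem:tile}
Suppose that $\tau$ fits $\K$ and that $\K$ is flat over a tile $\sigma$ of color $i$. After moving $\K$ within the fibers over a small neighborhood of $\sigma$, we can find a small open disk $U\supset\sigma$ such that $\rho$ embeds $W=\K^\tau\cap(\R^2\times U)$, and $W\cap X_i$ is graphical by way of disks $E\subset\R^2\times U$.
\end{lemma}

\begin{proof}
By flatness, $z$ together with some linear function of $w$ embeds the part of $\K$ over a neighborhood of $\sigma$ into $\R^3$. After rotating the fibers, we may take this function to be $s(w)$. We can then shrink $t(w)$ to zero over a smaller neighborhood $U$ without creating self-intersections. A point $(z,w)\in\K_U$ is now sent by $H$ to the point with coordinates
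\[ s=s(\varphi(z))+\eps\, s(w),\qquad t=t(\varphi(z)),\qquad z. \]
The first and last of these determine $(z,w)$ smoothly, so $\rho$ embeds $W$.

Enlarge $\sigma$ to a disk $\sigma^+\subset U$ by pushing its $ij$--edges slightly outward and prolonging its $ki$--edges along $\{t\circ\varphi=0\}$. For large $M$, consider the box
\[ C=\{0\leq s\leq M,\ t=0\}\times\sigma^+\subset B_{ki}, \]
whose floor $\{s=0\}$ lies in $\Sigma$. For small $\eps$, the formulas show that $P=\rho(W\cap X_i)$ is a union of properly embedded disks in $C$. Their boundaries lie on the floor, except for the arcs $W\cap B_{ki}$, which lie on the side wall. Each of these arcs cuts a half-disk off the side wall, and any two such half-disks are nested or disjoint. Push them slightly out of $C$, the larger ones farther, so that they become disjoint. Their union with $P$ is the required system $E$.
\end{proof}

A grid $G$ thickens to a handle decomposition of $\Omega$. Give color 1 to small disks about the vertices, color 2 to thin strips along the edges, and color 3 to what remains of the faces. This is a tiling $\tau(G)$. Suppose that only arcs lie over the edges of $G$ and only disks lie over its faces. Then $G$ pulls back to a cell decomposition of $\K$, and $\tau(G)$ pulls back to the associated handle decomposition. Hence $\tau(G)$ fits $\K$, and we write $\K^G$ for $\K^{\tau(G)}$.

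\begin{repexist}
Every knotted surface in $S^4$ can be isotoped into bridge position.
\end{repexist}

\begin{proof}
Make $\K$ tame, and apply Lemma \ref{lem:grid} to the grid whose only face is $\Omega$. We obtain a grid $G$ with good edges and faces, so $\K$ is flat over every tile of $\tau(G)$. Fix an ordering $(i,j,k)$. The tiles of color $i$ are disjoint, so Lemma \ref{lem:tile} applies to all of them at once, and it makes $\K^G\cap X_i$ graphical by a regular isotopy. By Lemma \ref{lem:trivial}, this disk system and its two tangles are trivial. Since $i$ was arbitrary, $\K^G$ is in bridge position.
\end{proof}

\section{Stabilization of bridge trisections and recoloring of tilings}\label{sec:stab}

In Lemma \ref{lem:tile}, the surface $W$ is a graph, so any compactly supported change of its height is an isotopy. In this section, we identify two such changes with stabilizations and use them to compare the surfaces associated to different tilings.

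\subsection{Lowering a graph}\

Let $\K$ be a surface on which $\pi$ induces a tiling. Suppose there are disjoint open disks $U_0,\dots,U_r\subset\R^2$ such that
\begin{enumerate}
\item $\D_i\subset\R^2\times(U_0\cup\dots\cup U_r)$,
\item $\rho$ embeds $W=\K\cap(\R^2\times U_0)$, and
\item $\D_i\cap W$ is graphical.
\end{enumerate}
A \emph{lowering move} decreases the height on $W$ so as to add to color $k$ a small neighborhood of either
\begin{itemize}
\item[(a)] an interior point of an arc of $\A_{ij}$, or
\item[(b)] a properly embedded arc $\delta\subset\D_i$ that runs from $\A_{ki}$ to $\A_{ij}$.
\end{itemize}
Move (a), a finger perturbation in the language of \cite{meier}, creates a bigon of color $k$. Move (b) cuts a disk of $\D_i$ in two. After either move, the coloring is still a tiling and (1)--(3) still hold.

\begin{lemma}\label{lem:lower}
Let $\K'$ be obtained from $\K$ by a lowering move. Then $\K$ is in bridge position if and only if $\K'$ is, and in that case $\K'$ is equivalent to an elementary stabilization of $\K$.
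\end{lemma}

\begin{proof}
The system $\D_i$ is the split union of its parts in the sets $\R^2\times U_l$. By Lemma \ref{lem:trivial}, it is trivial with trivial tangles exactly when this is true of the parts with $l\geq1$, and the move does not touch those.

To see the effect on the other pieces, hold the surface still and move the trisection instead. The move then transfers to $X_k$ a thin neighborhood of the vertical segment under the chosen point, in case (a), or of the vertical triangle $\Delta$ under $\delta$, in case (b). This segment or triangle meets $\K$ only along its top. So $\A_{jk}$ acquires a split trivial arc. The pairs $(X_j,\D_j)$ and $(X_k,\D_k)$ keep their diffeomorphism types, except that in case (a), $\D_k$ acquires a split trivial disk. This proves the first assertion.

Now let $\K$ be in bridge position, and consider move (b). By Proposition \ref{prop:model}, applied in each $\R^2\times U_l\cong\R^4$ with $l\geq 1$, we may assume that all of $\D_i$ is graphical. Band the disks of $E$ to one another and to a distant translate of $E_0$, along arcs in $\Sigma$ that miss $\rho(\D_i)$. The result is a single properly embedded half-plane containing $\rho(\D_i)$. Disks in a 3--ball are unknotted, so an isotopy of $B_{ki}$ carries this half-plane to $E_0$. Performing the isotopy at every height moves $\D_i\cup\Delta$ into $Z_i$. Move (b) is the push across $\Delta$, so it is an elementary stabilization.

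For move (a), use (C2) to slide the chosen point along $\A_{ij}$ until it is close to an endpoint $p\in\Sigma$. Near $p$, each of the three tangles is a single straight strand. The move replaces $p$ by three points in a row, and it replaces each strand by a strand and a cap, without crossings. The cap joins the first two points in $\A_{ij}$, and it joins the last two in $\A_{jk}$ and $\A_{ki}$. The tangles change in exactly this way if we move $\D_k$ into $Z_k$ and stabilize along a small triangle that cuts off the corner of $\D_k$ at $p$. By Theorem \ref{thm:liv}, the two resulting bridge trisections are equivalent.
\end{proof}

Write $\K\sim\K'$ if the two surfaces are connected by regular isotopies, lowering moves, and their inverses. By Lemma \ref{lem:lower}, if one of them is in bridge position, then so is every surface in the sequence, and the two bridge trisections are connected by stabilizations and destabilizations.

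\subsection{Recoloring a tile}\

Let $\sigma$ be a tile of color $i$ in a tiling $\tau$ of $\Omega$. Let $Q$ be a disk cut out of $\sigma$ by disjoint, properly embedded arcs, and suppose that $Q$ misses the $ki$--edges. Giving color $k$ to a thin neighborhood of $Q$ produces a new tiling $\tau'$, which we call a \emph{recoloring} of $\tau$ in $\sigma$.

\begin{proposition}\label{prop:recolor}
If $\tau$ and $\tau'$ both fit $\K$, and $\K$ is flat over $\sigma$, then $\K^\tau\sim\K^{\tau'}$.
\end{proposition}

\begin{proof}
Let $U_0$ and $W$ be given by Lemma \ref{lem:tile}, and let $U_1,\dots,U_r$ be small neighborhoods of the other tiles of color $i$. Then $\K^\tau$ satisfies (1)--(3). By (C2), the tiling $\tau'$ is induced by a map that differs from $\varphi$ only in its $t$--component, and only near $Q$. The formula for $H$ now shows that $\K^{\tau'}$ is obtained from $\K^\tau$ by changing the height on $W$. This change adds to color $k$ a neighborhood of a slightly perturbed copy of $\K_Q$. By (C2), it suffices to produce the same coloring, up to isotopy, by lowering moves.

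Each component $R$ of this copy of $\K_Q$ is cut out of a disk of $\D_i$ by arcs, and it misses $\A_{ki}$. So $R$ is a disk meeting $\A_{ij}$ in some number $n\geq1$ of arcs. Use move (a) to create a bigon at one of them. Join the bigon to the other $n-1$ by disjoint arcs in $R$, and apply move (b) along each. The new tile of color $k$ is a neighborhood of a tree that reaches each of the $n$ arcs once. It expands to a neighborhood of $R$ by an isotopy that keeps its frontier transverse to $\{s=0\}$, as required.
\end{proof}

\section{Stable equivalence of bridge trisections}\label{sec:unique}

We will show that the class of $\K^G$ under $\sim$, for a grid $G$ with good edges and faces, depends only on the isotopy class of $\K$. We must also show that this class contains $\K$ itself when $\K$ is in bridge position. The following notation allows one argument to serve both purposes.

The rays of $Y$ cut $\Omega$ into a cell complex $G_*$, with triangles $\sigma_1,\sigma_2,\sigma_3$, where $\sigma_i=S_i\cap\Omega$, and inner edges $\sigma_4,\sigma_5,\sigma_6$. For $0\leq m\leq 6$, an \emph{$m$--grid} for $\K$ is a grid that has the interiors of $\sigma_1,\dots,\sigma_m$ among its open cells, and all of whose other edges and faces are good. When $m>0$, we require $\K$ to be in bridge position. In all cases, only arcs and disks lie over the edges and faces of an $m$--grid $G$, so $\K^G$ is defined. By Lemma \ref{lem:grid}, $m$--grids exist whenever $\K$ is tame.

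\subsection{Changing the grid}\

\begin{lemma}\label{lem:overlay}
If $G$ and $G'$ are $m$--grids for $\K$, then $\K^G\sim\K^{G'}$.
\end{lemma}

\begin{proof}
Consider two ways to subdivide a grid. The first adds a vertex to a good edge, at a regular value. The second adds a transverse segment across a good face, between two vertices, with no circle of $\K$ lying over it. The new cells are good, since arcs cut at points are arcs and disks cut along arcs are disks. Each subdivision recolors the associated tiling: the first gives color 1 to a short section of a tile of color 2, and the second gives color 2 to a thin strip across a tile of color 3. By Proposition \ref{prop:recolor} and ($*$), it is enough to reach a common grid from $G$ and $G'$ by these subdivisions, after a small perturbation.

If a vertex of $G'$ lies in the interior of a face of $G$, then that face is good. Draw the level segment across the face through the vertex. Let $L$ be the collection of these segments, and define $L'$ in the same way with $G$ and $G'$ exchanged. Perturb the two grids, keeping $\sigma_1,\dots,\sigma_m$ fixed, and then perturb the linear functions $x$, so that all vertices of the overlay $G\cup G'\cup L\cup L'$ are regular values.

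Starting from $G$, add the segments of $L$, then the vertices and edges of $G'$, and then the segments of $L'$. In this order, each segment has both endpoints on the graph already drawn. We may therefore insert vertices where it meets that graph and add its new pieces one at a time, each across a good face. No circle lies over any piece, because it is part of a level segment or of a good edge. Thus we reach the overlay from $G$, and by symmetry also from $G'$.
\end{proof}

\begin{lemma}\label{lem:isotopy}
Let $\K_\lambda$, for $0\leq\lambda\leq1$, be an isotopy lying over the interior of $\Omega$, through bridge positions if $m>0$. If $G_0$ and $G_1$ are $m$--grids for $\K_0$ and $\K_1$, then $\K_0^{G_0}\sim\K_1^{G_1}$.
\end{lemma}

\begin{proof}
Transversality and flatness are open conditions. So an $m$--grid $G$ for a surface $\K$ is also an $m$--grid for all nearby surfaces, and by ($*$) they all give the same $\K^G$ up to regular isotopy. By Lemma \ref{lem:tame}, we may therefore assume that every $\K_\lambda$ is tame, and hence has an $m$--grid $G_\lambda$. By Lemma \ref{lem:overlay}, the class of $\K_\lambda^{G_\lambda}$ does not depend on the choice of $G_\lambda$. It is then locally constant in $\lambda$, and so it is constant.
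\end{proof}

\subsection{Recovering a given bridge trisection}\

Let $\K$ be in bridge position. For each $i$, Proposition \ref{prop:model} gives a regular isotopy from $\K$ to a surface $\K_{(i)}$ for which $\rho$ embeds $\D_i$ in $E_0$. This surface is flat over $\sigma_i$, with $x=s$ and with $u$ the first coordinate of $w$. After small perturbations, we may assume that $\K$ and the $\K_{(i)}$ are tame. Take $\Omega$ large enough that the three isotopies lie over its interior.

\begin{lemma}\label{lem:coarse}
In this situation, $\K\sim\K^{G_*}$.
\end{lemma}

\begin{proof}
Let $\tau_0$ be the tiling induced by $\varphi=\mathrm{id}$, in which $\sigma_i$ has color $i$. Here $H$ is the map $(z,w)\mapsto(z+\eps w,w)$, which is close to the identity on $\K$, followed by $(z,w)\mapsto(z,z-\eps w)$, which is joined to the identity through linear isomorphisms preserving $\pi$. So $\K^{\tau_0}$ is regularly isotopic to $\K$.

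\begin{figure}[h!]
\centering
\begin{tikzpicture}[scale=.75]
\foreach \n in {0,1,2,3}{
\begin{scope}[shift={(4*\n,0)}]
\filldraw[fill=black!60] (0,0)--(1.732,1)--(-1.732,1)--cycle;
\filldraw[fill=black!20] (0,0)--(-1.732,1)--(0,-2)--cycle;
\filldraw[fill=white] (0,0)--(0,-2)--(1.732,1)--cycle;
\ifnum\n>0
\filldraw[fill=white] (-.173,.1)--(-.173,-1.7)--(-1.559,.7)--(-.468,.07)--(-.381,.22)--cycle;
\fi
\ifnum\n>1
\filldraw[fill=black!20] (.26,.15)--(.346,0)--(1.559,.7)--(1.732,1)--cycle;
\fi
\ifnum\n>2
\filldraw[fill=white] (-.693,.4)--(-1.732,1)--(1.732,1)--(.693,.4)--cycle;
\fi
\node at (0,-2.5) {$\tau_{\n}$};
\end{scope}}
\end{tikzpicture}
\caption{Three recolorings. Colors 1, 2 and 3 are drawn dark, light and white.}
\label{fig:recolor}
\end{figure}

Now make three successive recolorings $\tau_1,\tau_2,\tau_3$, as in Figure \ref{fig:recolor}.
\begin{enumerate}
\item In $\sigma_2$, draw two disjoint arcs from points of $S_1\cap S_2$ near the origin out to $\pd\Omega$, one running close alongside each ray. Give color 3 to the region between them.
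\item In $\sigma_3$, draw an arc from a point of $S_3\cap S_1$ near the origin out to $\pd\Omega$, close alongside that ray. Give color 2 to the thin strip it cuts off.
\item In $\sigma_1$, draw a short arc that cuts off the origin and the three new vertices. Give color 3 to the rest of $\sigma_1$.
\end{enumerate}
Over each of these arcs, $\K$ consists of a parallel copy of one of its tangles or of a trivial covering of the arc. Hence all four tilings fit $\K$. By compactness, we can draw the arcs close enough to the rays and the origin that the tilings fit throughout the three isotopies. If $\tau_{n+1}$ is the recoloring in $\sigma_i$, then ($*$) and Proposition \ref{prop:recolor} give
\[ \K^{\tau_n}\sim\K_{(i)}^{\tau_n}\sim\K_{(i)}^{\tau_{n+1}}\sim\K^{\tau_{n+1}}. \]
Finally, $\tau_3$ consists of a small hexagon of color 1 at the origin, three thin strips of color 2 along the rays, and three large tiles of color 3. After a small isotopy through tilings that fit $\K$, it agrees with $\tau(G_*)$ near $\pi(\K)$.
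\end{proof}

\begin{proposition}\label{prop:recover}
In the same situation, $\K\sim\K^G$ for every $m$--grid $G$ for $\K$, where $0\leq m\leq 6$.
\end{proposition}

\begin{proof}
Since $G_*$ is a 6--grid, the case $m=6$ follows from Lemmas \ref{lem:overlay} and \ref{lem:coarse}. Assume the statement for some $m\geq 1$, and let $G$ be an $(m-1)$--grid for $\K$. Choose $i\in\{1,2,3\}$ with $\sigma_m\subset\sigma_i$, and choose $m$--grids $G'$ for $\K$ and $G''$ for $\K_{(i)}$. The cell $\sigma_m$ is good for $\K_{(i)}$, so $G''$ is also an $(m-1)$--grid. The inductive hypothesis and two applications of Lemma \ref{lem:isotopy} give
\[ \K\sim\K^{G'}\sim\K_{(i)}^{G''}\sim\K^G. \qedhere \]
\end{proof}

\begin{repunique}
Up to equivalence, any two bridge trisections of a knotted surface are connected by finitely many stabilizations and destabilizations.
\end{repunique}

\begin{proof}
Let $\K_0$ and $\K_1$ be isotopic surfaces in bridge position, which we may assume to be tame. Choose $\Omega$ large enough for an isotopy between them, and large enough that Proposition \ref{prop:recover} applies to both. Choose 0--grids $G_0$ and $G_1$ for the two surfaces. By Proposition \ref{prop:recover} and Lemma \ref{lem:isotopy},
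\[ \K_0\sim\K_0^{G_0}\sim\K_1^{G_1}\sim\K_1. \]
By Lemma \ref{lem:lower}, every step in the resulting sequence is an equivalence, an elementary stabilization, or a destabilization of bridge trisections.
\end{proof}

\end{document}
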